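\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\dopt}{d_{\mathrm{opt}}}
\newcommand{\popt}{P_{\mathrm{opt}}}
\newcommand{\rd}[1]{\langle #1\rangle}
\newcommand{\Stem}{\textnormal{\textsc{StemSearch}}}
\newcommand{\Expand}{\textnormal{\textsc{Expand}}}

\title{The Canadian Traveller Problem on all monotone families of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Canadian Traveller Problem, a traveller has to go from $s$ to $t$ in a known weighted graph. Up to $k$ edges are blocked, and each of them can be detected only from its endpoints. The best deterministic competitive ratio is $2k+1$ in general, and smaller ratios have been obtained for particular families of graphs.

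We determine the optimal ratio, up to $o(k)$, for \emph{every} family of weighted graphs closed under taking subgraphs. It equals $2\rho k+o(k)$, where the \emph{index} $\rho$ of the family is defined by a single kind of subgraph, which we call a fork. One polynomial-time strategy achieves this ratio on all families at once. The possible indices are exactly $0$ and the numbers in $[\frac12,1]$. With unit weights, they are exactly $0,\frac12,\frac23,\frac34,\dots$ and $1$.

When the index is $0$, the same strategy has ratio $O(k^{1-\delta})$ for some $\delta>0$. The optimal ratio of a family is therefore either at least $k+1$ for all $k$, or polynomially smaller than $k$. Below this gap, every power $k^\gamma$ with $0<\gamma<1$ and every power of $\log k$ occurs, already on unit-weighted series-parallel graphs.
\end{abstract}

\textit{Keywords:} Canadian Traveller Problem; Online algorithms; Competitive analysis; Monotone families of graphs

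\section{Introduction}\label{sec:intro}

The \emph{$k$-Canadian Traveller Problem} ($k$-CTP) goes back to Papadimitriou and Yannakakis~\cite{PY} and to Bar-Noy and Schieber~\cite{BNS}. A traveller holds the map of an undirected weighted graph $G$ and must walk from a source $s$ to a target $t$. At most $k$ edges are blocked, and he learns the status of an edge only upon visiting one of its endpoints. A \emph{strategy} is an online algorithm guiding him. Its \emph{competitive ratio} compares, in the worst case, the length of his walk with the length of a shortest $(s,t)$-path without blocked edges.

Westphal~\cite{We} proved that the optimal deterministic ratio on general graphs is $2k+1$; see also~\cite{Xu}. His lower bound uses $k+1$ disjoint paths, and it remains valid with unit weights~\cite{Chan}. Randomized strategies are studied in~\cite{We,BW,DHLS}.

Better deterministic ratios are known on restricted graphs. Berg\'e and Sala\"un~\cite{BS} obtained $\sqrt2\,k+O(1)$ when maximum $(s,t)$-cuts have bounded size, and $2^{3/4}k+O(1)$ on a family containing the outerplanar graphs. Beaudou \emph{et al.}~\cite{Beaudou} showed that the optimal ratio on outerplanar graphs is $9$ for unit weights, and is $\Omega(\log k/\log\log k)$ for arbitrary weights. Recently, Berg\'e \emph{et al.}~\cite{Grids} obtained the tight ratio $\Theta(\sqrt k)$ on unit-weighted solid grids, and asked which other regimes exist between constant and linear.

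The general question behind these results is stated in~\cite{Beaudou}: which families of graphs have ratio $2k+1$, and on which ones can it be improved? The ratio is defined there for \emph{monotone} families, that is, families closed under taking subgraphs. We answer the question for all of them. Weights are considered part of the graphs, so a family may restrict them in any way.

\medskip
\noindent\textbf{Our results and outline.}
Let $c_\F(k)$ be the optimal deterministic ratio on a family $\F$. In Section~\ref{sec:prelim} we define \emph{forks}. Roughly speaking, a fork is a set of paths with common endpoints, each of which has a private section, its \emph{leg}, that becomes a dead end when the next edge is blocked. The \emph{quality} of a fork is the length of its shortest leg divided by the length of its longest path. The \emph{index} $\rho(\F)\in[0,1]$ is the best quality that can be approached in $\F$ by forks with arbitrarily many paths. In Section~\ref{sec:slope} we show that forks account for the whole linear term of the ratio.

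\begin{theorem}\label{thm:slope}
Every monotone family $\F$ of weighted graphs satisfies
\[
2\rho(\F)\,k+1\;\le\;c_\F(k)\;\le\;2\rho(\F)\,k+o(k).
\]
The upper bound is achieved by a deterministic polynomial-time strategy, \Stem, which does not depend on $\F$. In particular, $c_\F(k)=2k+1$ for all $k$ if and only if $\rho(\F)=1$.
\end{theorem}

We also determine which slopes can appear.

\begin{theorem}\label{thm:values}
The indices of monotone families of weighted graphs are exactly $0$ and the real numbers in $[\frac12,1]$. The indices of monotone families of unit-weighted graphs are exactly $1$ and the numbers $1-\frac1n$ for integers $n\ge1$. A unit-weighted monotone family of bounded degree has index $0$ or $1$.
\end{theorem}

For index $0$, Theorem~\ref{thm:slope} only gives the ratio $o(k)$. Section~\ref{sec:zero} shows that the gain is always polynomial. Logarithms are in base $2$.

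\begin{theorem}\label{thm:power}
There is an absolute constant $C$ such that the following holds for all $p\ge2$. On every weighted graph with no fork of $p$ paths and quality at least $\frac1{32}$, the ratio of \Stem{} is at most $Ck^{1-\delta}$, where $\delta=1/(140+40\log p)$. In particular, if $\rho(\F)=0$, then $c_\F(k)=O(k^{1-\delta})$ for some $\delta>0$.
\end{theorem}

Together, these theorems show that small improvements imply large ones. If $c_\F(k)<k+1$ for a \emph{single} value of $k$, then $c_\F(k)=O(k^{1-\delta})$. For unit-weighted families of bounded degree, a single value with $c_\F(k)<2k+1$ is enough. Randomization does not move the border between linear and sublinear ratios, since randomized strategies have ratio at least $\rho(\F)k+1$ (Proposition~\ref{prop:lower}).

Our last result answers the question of~\cite{Grids} on intermediate regimes. It also implies that the order $1/\log p$ of the exponent $\delta$ in Theorem~\ref{thm:power} is best possible.

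\begin{theorem}\label{thm:regimes}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and concave, with $g(x)\le x$ for all $x$. There is a monotone family $\F$ of unit-weighted planar graphs of treewidth at most $2$ such that $c_\F(k)=\Theta(2^{g(\log k)})$, with absolute implied constants. In particular, the ratios $\Theta(k^\gamma)$ for $0<\gamma<1$ and $\Theta(\log^\beta k)$ for $\beta>0$ all occur.
\end{theorem}

Table~\ref{tab} compares these results with the earlier ones. Some of our ingredients are classical. The lower bound of Theorem~\ref{thm:slope} is Westphal's argument applied to forks. Geometrically increasing budgets come from the linear search problem~\cite{BCR} and are used for the $k$-CTP in~\cite{Beaudou,Grids}. The graphs of Theorem~\ref{thm:regimes} are variants of the diamond graphs of Imase and Waxman~\cite{IW}. Alternatives of the form ``almost exact copies of a model, or a polynomial gain'' are familiar in the theory of metric embeddings~\cite{Mendel}.

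\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Family of graphs & upper bound & lower bound\\
\hline
all graphs & $2k+1$~\cite{We} & $2k+1$~\cite{We}\\
outerplanar & $2^{3/4}k+O(1)$~\cite{BS} & $\Omega(\frac{\log k}{\log\log k})$~\cite{Beaudou}\\
unit-weighted outerplanar & $9$~\cite{Beaudou} & $9$~\cite{Beaudou}\\
unit-weighted solid grids (not monotone) & $O(\sqrt k)$~\cite{Grids} & $\Omega(\sqrt k)$~\cite{Grids}\\[3pt]
any monotone family of index $\rho>0$ & \fbox{$2\rho k+o(k)$} & \fbox{$2\rho k+1\ge k+1$}\\[5pt]
any monotone family of index $0$ & \fbox{$O(k^{1-\delta})$} & depends on the family\\[3pt]
\hline
\end{tabular}
\caption{Deterministic ratios for the $k$-CTP. The new bounds are in boxes.}
\label{tab}
\end{table}

\section{Definitions and first observations}\label{sec:prelim}

\subsection{Graph preliminaries}

Graphs $G=(V,E,\omega)$ are finite, simple and undirected, with positive rational weights $\omega$. Subgraphs inherit the weights. A family is \emph{monotone} if it contains all subgraphs of its members. We always assume that some member has an edge.

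A \emph{walk} may repeat vertices, while a \emph{path} may not. We write $\omega(W)$ for the length of a walk $W$, and $W\cdot W'$ for a concatenation. The \emph{depth} of an occurrence of a vertex on a walk is the length of the part of the walk that precedes it. If $T$ is a path or a tree, $T[x,y]$ is the path of $T$ from $x$ to $y$. Distances in a subgraph $X$ are denoted by $d_X$. For $n\ge2$, the \emph{theta graph} $\Theta_{p,n}$ consists of two \emph{hubs} joined by $p$ internally disjoint paths of $n$ edges each.

\subsection{Problem definition and competitive analysis}

A \emph{road map} consists of a graph $G$, two distinct vertices $s,t$, and a set $E_*$ of at most $k$ \emph{blocked} edges such that $s$ and $t$ are connected in $G\setminus E_*$. Here $k\ge1$. The traveller starts at $s$ and knows $G$, $s$, $t$ and $k$. He discovers a blocked edge when he first visits one of its endpoints. A walk is \emph{open} if it has no blocked edge. It is \emph{apparently open} if it has none of the blocked edges discovered so far.

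Let $\popt$ be a shortest open $(s,t)$-path and $\dopt$ its length. The ratio of a strategy on a road map is the length of the traveller's walk divided by $\dopt$. For a randomized strategy we take the expected length, the road map being fixed in advance. The ratio on a graph or on a family is the supremum over the corresponding road maps. Finally, $c_\F(k)$ is the infimum of the ratios of deterministic strategies on $\F$.

\subsection{Forks}

\begin{definition}[Fork]\label{def:fork}
Let $p\ge2$. A \emph{$p$-fork} consists of $p$ paths $W_1,\dots,W_p$ from a vertex $u$ to a vertex $v$, and of a \emph{mark} $x_i\ne v$ on each $W_i$. The path $W_i[u,x_i]$ is the \emph{front} of $W_i$. We require that no vertex of any front comes strictly after the mark on any of the $p$ paths.

The \emph{leg} of $W_i$ is $W_i[w_i,x_i]$, where $w_i$ is the last vertex of its front that also lies on the front of some $W_l$ with $l\neq i$. The \emph{quality} of the fork is the minimum length of a leg divided by $\max_i\omega(W_i)$.
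\end{definition}

Removing paths from a fork cannot decrease its quality, so the following limit exists.

\begin{definition}[Index]
Let $\rho_p(\F)$ be the supremum of the qualities of the $p$-forks in graphs of $\F$, or $0$ if there is none. The \emph{index} of $\F$ is $\rho(\F)=\lim_{p\to\infty}\rho_p(\F)=\inf_p\rho_p(\F)$.
\end{definition}

For example, marking the neighbours of one hub in the unit-weighted graph $\Theta_{p,n}$ gives a $p$-fork of quality $1-\frac1n$.

Forks also have a symmetric description. A \emph{double tree} $(S,T,\Lambda)$ in $G$ consists of two subtrees $S,T$ of $G$ such that every vertex of $\Lambda=V(S)\cap V(T)$ is a leaf of both.

\begin{lemma}\label{lem:double}
\begin{enumerate}
\item[(a)] Let $(S,T,\Lambda)$ be a double tree, $u\in V(S)\setminus\Lambda$ and $v\in V(T)\setminus\Lambda$. Any two or more of the paths $S[u,x]\cdot T[x,v]$ with $x\in\Lambda$, marked at $x$, form a fork.
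\item[(b)] Every fork of positive quality contains a double tree $(S,T,\Lambda)$, where $\Lambda$ is the set of marks, $u\in V(S)\setminus\Lambda$ and $v\in V(T)\setminus\Lambda$, with the following properties. For each $i$, we have $d_S(u,x_i)+d_T(x_i,v)\le\omega(W_i)$. The path $S[u,x_i]$ ends with the leg of $W_i$, and no vertex of this leg except $w_i$ lies on another path $S[u,x_l]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the fronts lie in $S$, while the vertices after the marks lie in $V(T)\setminus\Lambda$, which is disjoint from $S$.

For (b), let $S$ be a tree of shortest paths from $u$ to the marks in the union of the fronts. Let $T$ be a tree of shortest paths from $v$ to the marks in the union of the paths $W_i[x_i,v]$. The two unions have only the marks in common. The legs have positive length, so each leg is a pendant path of the first union, and each mark has degree one in both unions. All the claims follow.
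\end{proof}

In particular, a $p$-fork of positive quality contains a $K_{2,p}$ minor, so forests and outerplanar graphs have index $0$. Minors do not determine the index, however, because it depends on lengths.

\section{Optimal competitive ratio $2\rho k+o(k)$ for monotone families}\label{sec:slope}

\subsection{Presentation of the strategy}

The traveller explores from a few base points, called centres. From a centre he follows a path towards $t$, but he stops as soon as he has covered a distance at least $a$. If he meets a blocked edge, the round trip costs less than $2a$, and this happens at most $k$ times. If he does not, no blockage pays for the trip. We choose the paths so that trips of this second kind form forks with legs of length almost $a$. When large forks of that quality do not exist, such trips are rare.

The strategy is made of \emph{runs}. A run has three parameters: a budget $L>0$, and integers $m\ge2$ and $j$ with $3\le j\le m+2$. We set
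\[
r=\frac Lm,\qquad a=jr,\qquad
\rd{x}=\begin{cases}x&\text{if }x<a,\\ r\lfloor x/r\rfloor&\text{if }x\ge a.\end{cases}
\]
Since $a$ is a multiple of $r$, the function $\rd{\cdot}$ is nondecreasing. Moreover $x-r<\rd x\le x$.

\begin{definition}[Plan]
Let $y$ be a vertex and $Z$ a set of vertices. A \emph{plan} is a pair $(P,R)$ of apparently open walks, where the \emph{stem} $P$ goes from $y$ to a vertex $h$, called the \emph{tip}, and $R$ goes from $h$ to $t$, such that:
\begin{enumerate}
\item[(P1)] all vertices of $P$ before its final one have depth less than $a$;
\item[(P2)] $Z$ contains no vertex of $R$, and no vertex occurring on $P$ at depth at least $2r$;
\item[(P3)] $\rd{\omega(P)}+\omega(R)\le L+r$.
\end{enumerate}
A \emph{best plan} is a plan minimizing $\omega(R)$.
\end{definition}

Every plan satisfies
\begin{equation}\label{eq:length}
\omega(P)+\omega(R)<L+2r\le2L.
\end{equation}
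Erasing a closed subwalk of $P$ or of $R$ preserves (P1)--(P3). So if a plan exists, there is a best plan in which $P$ and $R$ are paths.

We now describe \Stem, starting with its innermost procedure. The traveller stops as soon as he visits $t$, and he never forgets a discovered blocked edge.

\begin{enumerate}
\item \textbf{Expanding a centre.} The procedure $\Expand(y)$ starts with the traveller at $y$ and with $Z=\emptyset$. As long as a plan exists, he takes a best plan $(P,R)$ made of paths and makes an \emph{attempt}, that is, he walks along $P$.
\begin{itemize}
\item If the next edge of $P$ turns out to be blocked, he returns to $y$ along $P$. The attempt has \emph{failed}.
\item If he reaches the tip, he adds $V(P)$ to $Z$ and returns to $y$ along $P$. The attempt is \emph{successful}.
\end{itemize}

\item \textbf{A run.} The run maintains a connected open subgraph $X$, initially the single vertex $s$, and has $m$ \emph{rounds}. At the start of a round, a vertex $x$ of $X$ is \emph{active} if some apparently open $(x,t)$-path of length at most $L$ meets $X$ only in $x$. We choose an inclusion-wise maximal set of active vertices whose pairwise distances in $X$ exceed $r$. They are the \emph{centres} of the round.

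For each centre $y$, the traveller makes a \emph{trip} from $s$ to $y$ along a shortest path of $X$, executes $\Expand(y)$, and makes the trip back to $s$. At the end of the round, the stems of all its successful attempts are added to $X$.

\item \textbf{Interrupting a run.} The \emph{overhead} of a run is the distance covered so far in its trips and successful attempts. If the overhead exceeds $\sqrt k\,L$ at the end of a trip or of a successful attempt, the run is \emph{interrupted}, and the traveller returns to $s$ along a shortest path of $X$.

\item \textbf{Choosing the parameters.} Let $\mu=2+\lfloor\sqrt{\log k}\rfloor$. We list the following pairs $(m,j)$, in nondecreasing order of $j/m$:
\[
(m,3)\ \text{ for all powers of two } m \text{ with } 2\le m\le k,
\qquad
(\mu,j)\ \text{ for } 3\le j\le\mu+2 .
\]
A \emph{phase} with budget $L$ executes runs with these pairs, in order, until one run ends without interruption. The first phase has budget $d_G(s,t)$. The budget is multiplied by $1+1/\mu$ after each phase.
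\end{enumerate}

\subsection{Competitive analysis}

We first check that the strategy reaches $t$.

\begin{lemma}\label{lem:best}
A best plan $(P,R)$ whose tip is not $t$ satisfies $\omega(P)\ge a$.
\end{lemma}

\begin{proof}
Otherwise, move the first edge of $R$ to the end of $P$. Conditions (P1) and (P2) still hold. So does (P3), because $\rd{\omega(P)}=\omega(P)$ and $\rd x\le x$ for all $x$. This decreases $\omega(R)$, a contradiction.
\end{proof}

A listed pair $(m,j)$ is \emph{safe} if no run using it is ever interrupted, for the given $G$ and $k$. The pair $(\mu,\mu+2)$ is always safe. Indeed, it has $a=L+2r$, so Lemma~\ref{lem:best} and (P3) force every best plan to have tip $t$. The overhead then stays $0$ until $t$ is reached. Hence a phase never exhausts its list.

A failed attempt discovers a new blocked edge, so there are at most $k$ failed attempts in the whole execution. A successful attempt adds its tip, which was not in $Z$, to $Z$. Thus every call to \Expand{} terminates.

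\begin{lemma}\label{lem:progress}
A run with $L\ge\dopt$ either reaches $t$ or is interrupted.
\end{lemma}

\begin{proof}
Suppose that it does neither. We claim that, when a call $\Expand(y)$ ends, every open $(y,t)$-walk of length at most $L+r$ has a vertex of $Z$ at depth at least $2r$. If not, cut the walk at its first vertex of depth at least $a$, or at its end if there is none. Since $a\ge2r$ and $t\notin Z$, the two parts form a plan, so the call could not have ended.

Consider a round, and let $x$ be the last vertex of $\popt$ that lies in $X$ when the round starts. Then $x$ is active, so some centre $y$ satisfies $d_X(y,x)\le r$. Apply the claim to a shortest $(y,x)$-path of $X$ followed by $\popt[x,t]$. We find that a successful stem of $\Expand(y)$ contains a vertex of $\popt$ lying at least $r$ beyond $x$.

After $m$ rounds, $X$ therefore contains a vertex of depth at least $mr\ge\dopt$ on $\popt$. This vertex is $t$, a contradiction.
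\end{proof}

Consequently, \Stem{} reaches $t$, and all its budgets are at most $(1+1/\mu)\dopt$.

Its running time is polynomial in $k$ and the size of the input. The numbers of phases, runs, rounds, centres and attempts are polynomial, and active vertices and centres are found by shortest-path computations. To find a best plan, delete the discovered blocked edges and run Dijkstra's algorithm from $y$, with two changes: edges are not relaxed from vertices of label at least $a$, and vertices of $Z$ never receive a label at least $2r$. This gives a shortest admissible stem for each possible tip. It remains to compute the distances to $t$ after deleting $Z$, and to test (P3).

\begin{lemma}\label{lem:safe}
If the listed pair $(m,j)$ is safe, then the ratio of \Stem{} on $G$ is at most
\[
2\Bigl(1+\frac1\mu\Bigr)\frac jm\,k+O\bigl(\sqrt k\,\log^2(2k)\bigr),
\]
with an absolute implied constant.
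\end{lemma}

\begin{proof}
No run uses a pair listed after $(m,j)$. By (P1), each of the at most $k$ failed attempts thus costs less than $2\frac jm(1+\frac1\mu)\dopt$.

We now bound the other costs of a run with budget $L$. Before its last trip or successful attempt, its overhead is at most $\sqrt kL$. The total weight of $X$ is also at most $\sqrt kL$, since $X$ is made of successful stems from earlier rounds. So a trip costs at most $\sqrt kL$, and so does the return after an interruption. A successful attempt costs at most $4L$ by~\eqref{eq:length}. Apart from failed attempts, the run therefore costs at most $6\sqrt kL$.

A phase has at most $\log k+\mu$ runs, and the budgets of all phases sum to at most $(\mu+1)(1+\frac1\mu)\dopt$. The bound follows.
\end{proof}

It remains to find safe pairs with small $j/m$. The next lemma is the main step. It is the reason for the rounding in (P3) and for the choice of a plan minimizing $\omega(R)$.

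We define the \emph{type} of a successful attempt whose tip is not $t$ as the number $\rd{\omega(P)}$. By Lemma~\ref{lem:best} and (P3), a type is a multiple of $r$ between $3r$ and $L+r$. So there are fewer than $m$ types.

\begin{lemma}\label{lem:fork}
Let $(P_1,R_1),\dots,(P_n,R_n)$ be the plans of successful attempts of the same type in one call $\Expand(y)$, with tips $h_1,\dots,h_n\ne t$.
\begin{enumerate}
\item[(i)] No vertex of $R_i$ other than $h_i$ lies on any of the stems $P_1,\dots,P_n$.
\item[(ii)] If a vertex $w$ lies on $P_i$ and on $P_l$ with $l\ne i$, then $\omega(P_i[w,h_i])>a-2r$.
\end{enumerate}
Consequently, if $n\ge2$, the paths $P_i\cdot R_i$, marked at their tips, form an $n$-fork of quality at least $\frac{j-2}{m+2}$.
\end{lemma}

\begin{proof}
Number the plans chronologically, and call \emph{time $i$} the moment when the $i$th plan is chosen. All the stems are open. The set $Z$ only grows, and at time $i$ it contains $V(P_l)$ for every $l<i$.

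(i) Suppose that a vertex $w\ne h_i$ of $R_i$ lies on $P_l$. Condition (P2) at time $i$ gives $l\ge i$. We claim that $(P_l[y,w],R_i[w,t])$ was a plan at time $i$. Its stem satisfies (P1) and (P2) at time $l$, hence also at time $i$. Its second part is contained in $R_i$. Since the types are equal,
\[
\rd{\omega(P_l[y,w])}+\omega(R_i[w,t])\le\rd{\omega(P_i)}+\omega(R_i)\le L+r .
\]
This proves the claim. But $R_i[w,t]$ is shorter than $R_i$, which contradicts the choice of a best plan.

(ii) We have $\omega(P_i)\ge a$ by Lemma~\ref{lem:best}, so the statement holds if $w$ has depth less than $2r$ on $P_i$. Assume that its depth on $P_i$ is at least $2r$. Then (P2) at time $i$ gives $l>i$, and (P2) at time $l$ shows that $w$ has depth less than $2r$ on $P_l$. Consider the walk
\[
P'=P_l[y,w]\cdot P_i[w,h_i].
\]
The vertices of its first part have depth less than $2r$. Those of its second part were outside $Z$ at time $i$, and their depth on $P'$ is smaller than on $P_i$. Also $\rd{\omega(P')}\le\rd{\omega(P_i)}$. Thus $(P',R_i)$ was a plan at time $i$, and it was a best plan since its second part is $R_i$. Lemma~\ref{lem:best} gives $\omega(P')\ge a$, whence $\omega(P_i[w,h_i])>a-2r$.

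By (i), the walks $P_i\cdot R_i$ are paths and form a fork. By (ii) and~\eqref{eq:length}, its quality is at least $\frac{a-2r}{L+2r}=\frac{j-2}{m+2}$.
\end{proof}

By~\eqref{eq:length}, each round increases the maximum distance from $s$ in $X$ by at most $2L$. Hence, at all times,
\begin{equation}\label{eq:radius}
d_X(s,x)\le2mL\qquad\text{for all }x\in V(X).
\end{equation}
Suppose that every round has at most $N_c$ centres, and that every call to \Expand{} has at most $N_s$ successful attempts with tip different from $t$. Adding up trips and successful attempts, we see that the overhead of the run never exceeds
\begin{equation}\label{eq:overhead}
4mN_c\,(m+N_s+1)\,L .
\end{equation}

\begin{lemma}\label{lem:constant}
If $G$ has no $p$-fork of quality at least $\frac{j-2}{m+2}$, then the overhead of a run with parameters $L,m,j$ is at most $(3m^2p)^{m+1}L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fork}, we may take $N_s=mp$. Suppose that, at the start of a round, $X$ is a union of $N$ paths, each shorter than $2L$. Each of these paths contains at most $2m$ centres, since centres are more than $r$ apart. After the round, $X$ is therefore a union of at most $N+2mN\cdot mp\le3m^2pN$ such paths.

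Initially $N=1$, so we may take $N_c=2m(3m^2p)^{m-1}$. Then~\eqref{eq:overhead} is at most $16m^3p(3m^2p)^{m-1}L\le(3m^2p)^{m+1}L$.
\end{proof}

\begin{proposition}\label{prop:upper}
On every monotone family $\F$, \Stem{} has ratio at most $2\rho(\F)k+o(k)$.
\end{proposition}

\begin{proof}
Fix $q>\rho(\F)$, and then $p$ such that $\rho_p(\F)<q$. Let
\[
j=\min\bigl\{\mu+2,\ \lceil q(\mu+2)\rceil+2\bigr\}.
\]
If $j=\mu+2$, the pair $(\mu,j)$ is safe. Otherwise $\frac{j-2}{\mu+2}\ge q$, so Lemma~\ref{lem:constant} applies to every graph of $\F$. As $(3\mu^2p)^{\mu+1}=k^{o(1)}$, the pair $(\mu,j)$ is safe for all graphs of $\F$ once $k$ is large enough.

We have $\mu\to\infty$ and $j/\mu\le q+o(1)$ as $k\to\infty$. So Lemma~\ref{lem:safe} gives the ratio $2qk+o(k)$. This holds for every $q>\rho(\F)$.
\end{proof}

\subsection{Lower bound $2\rho k+1$}

\begin{proposition}\label{prop:lower}
Let $H$ be the union of the paths of a $(k+1)$-fork of quality $q>0$. On $H$, every deterministic strategy has ratio at least $2qk+1$, and every randomized strategy has ratio at least $qk+1$.
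\end{proposition}

\begin{proof}
We follow Westphal~\cite{We}. Take $s=u$ and $t=v$, let $\ell=\max_i\omega(W_i)$, and let $e_i$ be the edge of $W_i$ that follows $x_i$. By Definition~\ref{def:fork}, the edges $e_i$ are the only edges of $H$ leaving the union of the fronts. We block all of them but one. One path $W_i$ remains open, so $\dopt\le\ell$.

Until he crosses the open edge among them, the traveller can learn the status of $e_i$ only by visiting $x_i$. If $e_i$ is blocked, such a visit forces him to traverse the leg of $W_i$ in both directions, at cost at least $2q\ell$. Removing these excursions from his walk leaves an open $(s,t)$-walk. If he visits $b$ marks whose edge is blocked, he thus pays at least $2q\ell b+\dopt$, and the ratio is at least $2qb+1$.

As long as it finds only blocked edges $e_i$, a deterministic strategy visits the marks in a fixed order. Leaving open the edge of the last mark gives $b=k$. Leaving open a uniformly random $e_i$ gives $\mathbb E[b]\ge k/2$ for every deterministic strategy, and hence for every randomized one.
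\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
The upper bound is Proposition~\ref{prop:upper}. Since $\F$ is monotone, it contains the union of the paths of each of its forks. Proposition~\ref{prop:lower} thus gives
\[
c_\F(k)\ge2\rho_{k+1}(\F)k+1\ge2\rho(\F)k+1 .
\]
The last assertion follows from these two bounds and from the general upper bound $2k+1$ of~\cite{We}.
\end{proof}

\subsection{The possible values of the index}

We use Ramsey's theorem~\cite{Ramsey}: given $p$ and a number of colours, every colouring of the pairs of a large enough set has $p$ elements whose pairs all receive the same colour. It implies that every very large fork contains an approximate theta graph.

\begin{lemma}\label{lem:ramsey}
For all $p\ge2$ and $\varepsilon>0$, the following holds when $N$ is large enough. Consider an $N$-fork of quality $q>0$ whose longest path has length $\ell$. It contains a double tree $(S,T,\Lambda)$ with $|\Lambda|=p$, and vertices $u'\in V(S)\setminus\Lambda$ and $v'\in V(T)\setminus\Lambda$, such that, with $\alpha=\min_{x\in\Lambda}d_S(u',x)$ and $\beta=\min_{x\in\Lambda}d_T(v',x)$:
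\begin{enumerate}
\item[(i)] $\alpha\ge q\ell$ and $\alpha+\beta\le\ell$;
\item[(ii)] $d_S(u',x)\le\alpha+\varepsilon\ell$ and $d_T(v',x)\le\beta+\varepsilon\ell$ for all $x\in\Lambda$;
\item[(iii)] a vertex lying on two of the paths $S[u',x]$ has depth at most $\varepsilon\ell$ on them, and the same holds for the paths $T[v',x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the trees of Lemma~\ref{lem:double}(b), rooted at $u$ and $v$. In each tree, the \emph{level} of a vertex at distance $z$ from the root is $\lfloor z/(\varepsilon\ell)\rfloor$. There are at most $1/\varepsilon+1$ levels.

First keep a largest set of marks that have the same level in $S$ and the same level in $T$. Then colour each pair of these marks with the levels of its lowest common ancestors in $S$ and in $T$. Ramsey's theorem gives a set $\Lambda$ of $p$ marks whose pairs have one colour. Let $u'$ and $v'$ be the lowest common ancestors of $\Lambda$ in $S$ and $T$, and keep only the paths from them to $\Lambda$.

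Property (ii) follows from the first selection. The vertex $u'$ is the lowest common ancestor of some pair of $\Lambda$, so the lowest common ancestors of all pairs have the level of $u'$. The same holds for $v'$, which gives (iii). Finally, by Lemma~\ref{lem:double}(b), each path $S[u',x]$ contains a whole leg of the original fork, and $d_S(u',x)+d_T(v',x)\le\ell$. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Let $\F$ be monotone, with index $\rho>0$.

\smallskip\noindent\textbf{The index is at least $\frac12$.}
Fix $p$ and a small $\varepsilon>0$, and apply Lemma~\ref{lem:ramsey} to a large fork of quality at least $\rho/2$. By Lemma~\ref{lem:double}(a), the double tree gives a $p$-fork from $u'$ to $v'$ and another from $v'$ to $u'$. Let $M=\max(\alpha,\beta)\ge\rho\ell/2$. One of the two forks has quality at least
\[
\frac{M-\varepsilon\ell}{2M+2\varepsilon\ell}\ge\frac{\rho-2\varepsilon}{2\rho+4\varepsilon}.
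\]
Letting $\varepsilon$ tend to $0$ gives $\rho_p(\F)\ge\frac12$ for all $p$.

\smallskip\noindent\textbf{Unit weights.}
Assume moreover that $\F$ is unit-weighted and that $\rho<1$. For each $N$, choose an $N$-fork in $\F$, of quality $q_N\ge\rho/2$, in such a way that $q_N\to\rho$. Let $\ell_N$ be the length of its longest path.

Suppose first that $(\ell_N)$ is unbounded. Fix $p$ and a small $\varepsilon>0$, and apply Lemma~\ref{lem:ramsey}. In the resulting fork from $u'$ to $v'$, move each mark forward to the last vertex that belongs to no other path. We still have a fork, because the vertices after the new marks are exactly the vertices of $T$ shared by several paths. By (iii), each new mark is at distance at most $\varepsilon\ell_N+1$ from $v'$ in $T$. So the new quality is at least
\[
\frac{\alpha+\beta-2\varepsilon\ell_N-1}{\alpha+\beta+2\varepsilon\ell_N}
\ge\frac{\rho-4\varepsilon-2/\ell_N}{\rho+4\varepsilon}.
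\]
This can be made arbitrarily close to $1$ for every $p$, which contradicts $\rho<1$.

Hence $\ell_N\le\ell^*$ for some constant $\ell^*$. Apply Lemma~\ref{lem:ramsey} with $\varepsilon<1/\ell^*$, and with $p=p(N)$ tending to infinity slowly enough. All distances are integers, so by (ii) and (iii) the double tree is exactly a theta graph $\Theta_{p,n}$, with $n=\alpha+\beta\le\ell^*$. By (i), and since $\beta\ge1$, we have $q_N\le\alpha/n\le1-\frac1n$.

Some value of $n$ occurs for infinitely many $N$. For this value, $\rho\le1-\frac1n$. Moreover, $\F$ contains $\Theta_{p,n}$ for all $p$, so $\rho\ge1-\frac1n$. Thus $\rho=1-\frac1n$, and $\F$ has unbounded degree.

\smallskip\noindent\textbf{All the values occur.}
Forests have index $0$. The subgraphs of all unit-weighted theta graphs form a family of index $1$.

Consider now a fork of positive quality with at least three paths, inside a theta graph. The two trees of Lemma~\ref{lem:double}(b) have at least three leaves, so each has a hub as an internal vertex. Hence one hub lies in the union of the fronts, the other lies outside it, and the marks are internal vertices of distinct hub-to-hub paths. One of these paths, say $Q$, has neither $u$ nor $v$ as an internal vertex. The path $W_i$ marked on $Q$ contains all of $Q$. The first hub lies on at least two fronts, so the leg of $W_i$ is contained in $Q$ minus its last edge.

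It follows that, for fixed $n\ge2$, the subgraphs of the unit-weighted graphs $\Theta_{p,n}$ form a family of index exactly $1-\frac1n$. For $\theta\in[\frac12,1)$, take the graphs $\Theta_{p,2}$ with weight $\theta'$ on the edges at one hub and $1-\theta'$ on the others, for all $p$ and all rational $\theta'\in[\frac12,\theta]$. Their subgraphs form a family of index $\theta$.
\end{proof}

\section{The case of families of index zero}\label{sec:zero}

\subsection{A polynomial gain}

The bound of Lemma~\ref{lem:constant} is exponential in $m$. To prove Theorem~\ref{thm:power} we need a polynomial one. It comes from the next lemma, in which forks of one fixed quality control all scales. The proof shows that the leaves of a double tree form a doubling metric space.

\begin{lemma}\label{lem:packing}
Let $G$ have no $p$-fork of quality at least $\frac1{32}$, let $\kappa=7+2\log p$, and let $0<r\le D$. Let $X$ be a connected subgraph of $G$ with $y\in V(X)$ and $t\notin V(X)$. Suppose that $A\subseteq V(X)$ satisfies the following conditions:
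\begin{itemize}
\item every $x\in A$ has $d_X(y,x)\le D$;
\item every $x\in A$ has an $(x,t)$-path $R_x$ of length at most $D$ that meets $X$ only in $x$;
\item $d_X(x,x')>r$ for all distinct $x,x'\in A$.
\end{itemize}
Then $|A|\le(4D/r)^\kappa$.
\end{lemma}

\begin{proof}
Let $S$ be a tree of shortest paths of $X$ from $y$ to $A$, rooted at $y$. Let $\Lambda\subseteq A$ be the set of its vertices with no child. A path from the root contains at most $D/r+1\le2D/r$ vertices of $A$, so $|A|\le(2D/r)|\Lambda|$. We may assume that $|\Lambda|\ge2$.

Let $T$ be a tree of shortest paths from $t$ to $\Lambda$ in the union of the paths $R_x$ with $x\in\Lambda$. Each $x\in\Lambda$ has degree one in this union, so $(S,T,\Lambda)$ is a double tree. Define the \emph{width} of a subset of $\Lambda$ as the larger of its diameters for $d_S$ and for $d_T$. The width of $\Lambda$ is at most $2D$.

\smallskip\noindent\emph{Claim.} If $U\subseteq\Lambda$ has width at most $\Delta$ and its pairwise distances in $S$ exceed $\Delta/4$, then $|U|\le8p$. The same holds with $T$ in place of $S$.

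\smallskip
Suppose that $|U|>8p$. Pick $x_0\in U$, and let $u$ and $v$ be its neighbours in $S$ and in $T$. They are not in $\Lambda$, since both trees have more than two leaves. For every $x\in U$, the distances $d_S(u,x)$ and $d_T(v,x)$ lie in $(0,\Delta]$. So there are $p$ vertices of $U$ whose distances from $u$ in $S$ differ pairwise by at most $\Delta/8$.

Let $x,x'$ be two of them, and let $w$ be the last common vertex of $S[u,x]$ and $S[u,x']$. The sum of $d_S(w,x)$ and $d_S(w,x')$ exceeds $\Delta/4$, and their difference is at most $\Delta/8$. So both exceed $\Delta/16$. By Lemma~\ref{lem:double}(a), these $p$ vertices are the marks of a fork with legs longer than $\Delta/16$ and paths of length at most $2\Delta$. Its quality exceeds $\frac1{32}$, a contradiction. The argument is symmetric in $S$ and $T$, so the claim is proved.

\smallskip
Now take any subset of $\Lambda$ of width at most $\Delta$. In it, choose a maximal set whose pairwise distances in $S$ exceed $\Delta/4$, and assign every element to a nearest chosen one. By the claim, this gives at most $8p$ parts, each of diameter at most $\Delta/2$ in $S$. Do the same for $T$ and intersect the two partitions. We obtain at most $64p^2=2^{\kappa-1}$ parts of width at most $\Delta/2$.

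Starting from $\Lambda$, apply this splitting $\lceil\log(2D/r)\rceil$ times. The final parts have width at most $r$. Since $d_S\ge d_X$, they are single vertices. Hence $|\Lambda|\le(4D/r)^{\kappa-1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\kappa=7+2\log p\ge9$, so that $\delta=\frac1{20\kappa}$. Consider a run with parameters $L$, $m$ and $j=3$. We apply Lemma~\ref{lem:packing} twice.

The centres of a round are active, and their pairwise distances in $X$ exceed $r$. By~\eqref{eq:radius}, the lemma applies to them with $y=s$ and $D=2mL$. So we may take $N_c=(8m^2)^\kappa$.

Next, consider the successful attempts of one type in a call $\Expand(y)$, and the union of their stems. By Lemma~\ref{lem:fork}(ii), the pairwise distances between their tips in this union exceed $a-2r=r$. By Lemma~\ref{lem:fork}(i) and~\eqref{eq:length}, the other two hypotheses hold with $D=2L$. There are fewer than $m$ types, so we may take $N_s=m(8m)^\kappa$.

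Since $m\ge2$, the bound~\eqref{eq:overhead} on the overhead is at most
\[
8mN_cN_sL=8m^2(64m^3)^\kappa L\le m^{5+9\kappa}L\le m^{10\kappa}L .
\]
If $k^\delta\ge2$, let $m$ be the largest power of two that is at most $k^\delta$. Then $m^{10\kappa}\le\sqrt k$, so the listed pair $(m,3)$ is safe. Lemma~\ref{lem:safe} gives the ratio
\[
O\bigl(k/m+\sqrt k\log^2(2k)\bigr)=O(k^{1-\delta}).
\]
If $k^\delta<2$, the safe pair $(\mu,\mu+2)$ gives the ratio $O(k)=O(k^{1-\delta})$. The constants are absolute because $\delta\le\frac1{180}$.

Finally, if $\rho(\F)=0$, then $\rho_p(\F)<\frac1{32}$ for some $p$, and the bound applies to all graphs of $\F$.
\end{proof}

\subsection{Intermediate regimes}

Fix $g$ as in Theorem~\ref{thm:regimes}. Then $g(0)=0$, and concavity gives $g(x+x')\le g(x)+g(x')\le g(x)+x'$.

For $n\ge0$, we build a unit-weighted graph $D_n$ from \emph{blocks}. Each block has two \emph{terminals}, its entrance and its exit.
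\begin{itemize}
\item A block of generation $n$ is a path with two edges. Its internal vertex is called a \emph{midpoint}.
\item For $1\le i\le n$, a block of generation $i-1$ consists of two blocks of generation $i$, its \emph{halves}. They are composed in parallel if $\lfloor g(i)\rfloor>\lfloor g(i-1)\rfloor$, and in series otherwise.
\end{itemize}
The graph $D_n$ is the block of generation $0$. Let $\F_g$ consist of all subgraphs of the graphs $D_n$. They are planar and have treewidth at most $2$.

Inside a block, all paths between the two terminals have the same length, the \emph{span} of the block. A series composition doubles the span, and a parallel one preserves it. The span of $D_n$ is thus $2^{n+1-\lfloor g(n)\rfloor}$. Among any $b$ consecutive composition steps, at most $g(b)+1$ are parallel.

\begin{lemma}\label{lem:diamondlower}
We have $c_{\F_g}(k)\ge2^{g(\log k)}/8$.
\end{lemma}

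\begin{proof}
We use the classical adversary for read-once formulas. We claim that, for a traveller who can enter a block only through its entrance, the adversary has a way of answering with three properties:
\begin{itemize}
\item it blocks only second edges of blocks of generation $n$;
\item the traveller does not reach the exit before he has visited all midpoints of the block;
\item when he visits the last midpoint, the adversary can still choose whether the block is \emph{passable}, that is, contains an open path between its terminals.
\end{itemize}
For generation $n$, the adversary decides on the second edge when the midpoint is visited. For a series composition, it plays in the first half and makes it passable, and then plays in the second half. For a parallel composition, it plays in both halves and makes the first one to be finished impassable. In both cases, the exit of a half is not visited before that half is finished, and the block is passable if and only if the half finished last is. This proves the claim by induction.

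Let $n=\lfloor\log k\rfloor$, let $s$ and $t$ be the terminals of $D_n$, and let the adversary make $D_n$ passable. It blocks at most $2^n\le k$ edges. The traveller visits $2^n$ midpoints, while $\dopt$ is the span of $D_n$. The ratio is at least $2^{\lfloor g(n)\rfloor-1}\ge2^{g(\log k)-3}$.
\end{proof}

\begin{lemma}\label{lem:longest}
Every path in a block of span $\sigma$ has length at most $4\sigma$.
\end{lemma}

\begin{proof}
We first show by induction that a path starting at one terminal and avoiding the other has length at most $\sigma$. This is clear for generation $n$. In a parallel composition, the path stays in one half. In a series composition, either it avoids the middle terminal and stays in one half, or it reaches the middle terminal after length $\sigma/2$. In the second case it continues in a single half and avoids the other terminal of that half, which adds at most $\sigma/2$.

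Now take any path, and a smallest block containing it. If this block has generation $n$, we are done. Otherwise the path uses both halves. The terminals of the halves cut it into at most four pieces. Each piece lies in one half, and either joins its terminals, or has one of them as an end and avoids the other. So each piece has length at most $\sigma$.
\end{proof}

\begin{lemma}\label{lem:diamondupper}
We have $c_{\F_g}(k)=O(2^{g(\log k)})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $H$ be a subgraph of $D_n$, with any source $s$ and target $t$. For $L=1,2,4,\dots$, let $H_L$ be the union of the $(s,t)$-paths of $H$ of length at most $L$.

For each $L$ in turn, the traveller grows a tree $Q$ from $s$, depth first. Suppose that he stands at $x$. If $H_L$ has an apparently open $(x,t)$-path meeting $Q$ only in $x$, he follows it until he reaches $t$ or a blocked edge, and adds the traversed part to $Q$. Otherwise he steps back to the parent of $x$; if $x=s$, he passes to the next value of $L$.

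This search costs at most $2|E(Q)|$. Each extension of $Q$ ends at $t$ or at a newly discovered blocked edge, so $Q$ has at most $k+2$ leaves. If $L\ge\dopt$, the search reaches $t$: otherwise, the last vertex of $\popt$ in the final tree would still have had a suitable path when it was abandoned. It is therefore enough to prove that $|E(Q)|=O(L\,2^{g(\log k)})$.

We first show that $H_L$ lies in at most two blocks of a common generation $i$ and of span at most $2L$. Let $i$ be the smallest generation whose span is at most $2L$. If $i=0$, there is nothing to prove. Otherwise this span exceeds $L$, so a path of length at most $L$ cannot cross a block of generation $i$ between its terminals. Thus $H_L$ uses edges only from the blocks of generation $i$ that have $s$ or $t$ as a non-terminal vertex. There are at most two of them.

Let $b=\min\{\lceil\log k\rceil,\,n-i\}$. These blocks split into at most $2^{b+1}$ blocks of generation $i+b$, which we call \emph{small}. At least $b-g(b)-1$ of the $b$ steps are series compositions, so small blocks have span
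\[
\sigma\le4L\,2^{g(b)-b}.
\]
If $b=n-i$, each small block has $\sigma=2$ edges, and $|E(Q)|\le2^{b+1}\sigma$.

Otherwise $k\le2^b$. The edges of $Q$ in a small block form a forest whose leaves are leaves of $Q$ or terminals of that block. A forest with $\lambda$ leaves and no isolated vertex is a union of at most $\lambda$ paths. Lemma~\ref{lem:longest} then gives
\[
|E(Q)|\le(k+2+2\cdot2^{b+1})\cdot4\sigma\le28\cdot2^b\sigma .
\]
In both cases $|E(Q)|\le112\,L\,2^{g(b)}$. Since $g(b)\le g(\log k)+1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
Lemmas~\ref{lem:diamondlower} and~\ref{lem:diamondupper} give the first assertion. For the examples, take $g(x)=\gamma x$ and $g(x)=\beta\log(1+\frac x{2\beta})$.
\end{proof}

We can now check that the exponent in Theorem~\ref{thm:power} has the right order. Let $h\ge2$ and $g(x)=(1-\frac1h)x$. Then $c_{\F_g}(k)$ lies between $k^{1-1/h}/8$ and $C'k^{1-1/h}$, where $C'$ is absolute. By Proposition~\ref{prop:lower}, a $(k+1)$-fork of quality at least $\frac1{32}$ in $\F_g$ forces $k/16\le C'k^{1-1/h}$, that is, $k\le(16C')^h$. So the graphs of $\F_g$ satisfy the hypothesis of Theorem~\ref{thm:power} with $p=2^{O(h)}$. Hence, for any deterministic strategy, the exponent $\delta$ in that theorem is necessarily $O(1/\log p)$.

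\section{Perspectives}\label{sec:persp}

For monotone families, the linear term of the optimal deterministic ratio is now known. When it vanishes, the ratio drops by a power of $k$. Three questions remain open.

For randomized strategies, our results place the optimal ratio between $\rho k+1$ and $2\rho k+o(k)$. They identify the monotone families on which it is linear, but they do not give its slope. Is it always $\rho k+o(k)$? For the family of all graphs, this asks whether Westphal's lower bound $k+1$ is asymptotically tight.

Among the families of index $0$, it would be interesting to characterize those with bounded ratio, such as the unit-weighted outerplanar graphs. Theorem~\ref{thm:regimes} provides unbounded ratios that grow arbitrarily slowly, so there is no second gap at this end of the scale.

Finally, our upper bounds hold for arbitrary graphs, but the lower bounds use monotonicity. In a family that is not monotone, the adversary must spend blockages to isolate a fork from the rest of the graph. The solid grids of~\cite{Grids} show that this can change the order of the ratio. A classification of all families would need a notion of fork that accounts for this expense.

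\end{document}
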